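\documentclass[nointlimits,11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vr{\varrho}
\def\Mpl{\mathfrak M_+}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\F{\mathcal F}
\def\d{\mathrm{d}}

\begin{document}

\title[A short proof of the Poincar\'e-Sobolev inequality on $\rn$]{A short proof of the Poincar\'e-Sobolev inequality with rearrangement-invariant norms on the entire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 46E30, 46E35}
\keywords{Poincar\'e-Sobolev inequality, rearrangement-invariant spaces, optimal spaces, truncation}

\begin{abstract}
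A short, self-contained proof of Mihula's inequality $\|u-P\|_{X^m(\rn)}\leq C\|\nabla^m u\|_{X(\rn)}$ is given. Here $X$ is a rearrangement-invariant space, $X^m$ is the corresponding optimal Sobolev target, $P$ is a polynomial of degree at most $m-1$ depending on $u$, and $C$ depends only on $m$ and $n$. The inequality is derived by duality from an elementary level-set estimate on balls. No P\'olya-Szeg\H{o} principle, no boundedness of Riesz potentials between rearrangement-invariant spaces and no iteration principle for optimal spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}
Poincar\'e-Sobolev inequalities, which bound the distance of a function from polynomials in terms of its derivatives, are among the basic tools of analysis. The model case is the inequality
\begin{equation}\label{intr:ball}
\inf_{\lambda\in\R}\|u-\lambda\|_{L^{\frac{np}{n-p}}(B)}\leq C(n,p)\|\nabla u\|_{L^p(B)},
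\end{equation}
where $1\leq p<n$ and $B\subseteq\rn$ is a ball. Its constant is the same for all balls, and it remains true with $\rn$ in place of $B$ (\cite[Theorem~1.78]{MZ}). In the limiting situation, Rabier \cite[Theorem~3.7]{R} showed that a function whose gradient lies in the Lorentz space $L^{n,1}(\rn)$ is within $C\|\nabla u\|_{L^{n,1}}$ of a constant in the uniform norm.

Mihula \cite[Theorem~3.1]{M20} found a common generalization of these results. For $m<n$ and for every rearrangement-invariant space $X$ satisfying a natural condition at infinity, he proved that
\begin{equation}\label{intr:main}
\|u-P\|_{X^m(\rn)}\leq C(m,n)\|\nabla^m u\|_{X(\rn)}
\end{equation}
with a polynomial $P$ of degree at most $m-1$ that depends on $u$. The space $X^m$ is the optimal target for the Sobolev inequality of order $m$ (see Section~\ref{sec:main}). His proof rests on three substantial inputs. The first-order inequality on balls is obtained from the relative isoperimetric inequality and a P\'olya-Szeg\H{o} principle for signed rearrangements (\cite{CP}). The means of $u$ over growing balls are controlled through the boundedness of the Riesz potential between rearrangement-invariant spaces (\cite{EMMP}). Higher orders are reached by the iteration principle $(X^1)^{m-1}=X^m$ of \cite[Theorem~3.2]{M19}, a counterpart on $\rn$ of a theorem of Cianchi, Pick and Slav\'ikov\'a \cite{CPS}.

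In this paper we prove the same theorem without any of these inputs. By the definition of $X^m$, one has to estimate $\int|u-P|g$ for test functions $g$ such that $h(t)=t^{m/n}g^{**}(t)$ lies in the unit ball of $X'(0,\infty)$. We show that a test function paired with a function $v$ can be exchanged for a test function paired with $\nabla v$, at the cost of a factor $t^{1/n}$ in its size (Proposition~\ref{prop:exchange}). We make this exchange $m$ times and measure all the resulting test functions against the single function $h^*$. The space $X$ then enters only once, through the H\"older inequality, and no intermediate space has to be constructed or identified. This gives \eqref{intr:main} on balls. That inequality itself keeps the polynomials bounded as the balls grow, so the passage to $\rn$ takes a few lines.

The ingredients have a long history. The level-set estimate we start from is De Giorgi's lemma \cite{DG}, and the truncation method is due to Maz'ya (see \cite{Ma}). Truncation at levels given by the rearrangement appears in the work of Tartar \cite{T}. It was developed by Mart\'in, Milman and Pustylnik \cite{MMP} and, for Poincar\'e inequalities normalized by medians, by Mart\'in and Milman \cite{MM}. These two papers are the closest to our first-order step. However, \cite{MM} deals with first derivatives, and the higher-order inequalities of \cite{MMP} require the lower Boyd index of $X$ to exceed $\frac{m-1}{n}$. Passing to a monotone majorant of $h$ is in the spirit of the supremum operators of Kerman and Pick \cite{KP} (cf.~\cite{CPS}). Exhausting $\rn$ by balls and applying Fatou's lemma is the scheme used in \cite{M20} for $m=1$. Our contribution is to carry out the iteration on test functions, with one fixed weight.

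The theorem is stated and proved in Section~\ref{sec:main}, using only the textbook facts listed in Section~\ref{sec:prel}. The classical cases are read off from it in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prel}
We assume that $n\geq2$. Let $R$ be $\rn$, a ball in $\rn$, or $(0,\infty)$, with the Lebesgue measure $|\cdot|$, and let $\Mpl(R)$ be the set of measurable functions on $R$ with values in $[0,\infty]$. Functions on a ball are extended by zero when necessary. For a measurable function $f$ on $R$ and $t>0$, we put
\[
f^*(t)=\inf\{\lambda>0\colon|\{|f|>\lambda\}|\leq t\},\qquad f^{**}(t)=\frac1t\int_0^tf^*(s)\,\d s.
\]
Both functions are nonincreasing and $f^*\leq f^{**}$. The map $f\mapsto f^{**}$ is monotone, positively homogeneous and subadditive on $\Mpl(R)$, and $f_j\nearrow f$ implies $f_j^{**}\nearrow f^{**}$. Furthermore,
\begin{align}
&\int_E|f|\leq tf^{**}(t)\quad\text{if $|E|\leq t$},\label{prel:HL}\\
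&|\{|f|>f^*(t)\}|\leq t,\qquad\text{and}\qquad t\leq|\{|f|\geq f^*(t)\}|\quad\text{if $t\leq|R|<\infty$}.\label{prel:levels}
\end{align}
See \cite[Chapter~2, Sections~1--3]{BS} for these facts.

A \emph{rearrangement-invariant norm} is a functional $\vr\colon\Mpl(R)\to[0,\infty]$ with the following properties:
\begin{enumerate}[(P1)]
\item $\vr$ is positively homogeneous and subadditive, and $\vr(f)=0$ exactly when $f=0$ a.e.;
\item $\vr(f)\leq\vr(g)$ if $f\leq g$ a.e.;
\item $\vr(f_j)\nearrow\vr(f)$ if $f_j\nearrow f$ a.e.;
\item $\vr(\chi_E)<\infty$ if $|E|<\infty$;
\item $\int_Ef\leq C_E\vr(f)$ if $|E|<\infty$, with $C_E$ independent of $f$;
\item $\vr(f)=\vr(g)$ if $f^*=g^*$.
\end{enumerate}
The \emph{rearrangement-invariant space} $X=X(\vr)$ consists of the measurable functions for which $\|f\|_X=\vr(|f|)$ is finite. Its \emph{fundamental function} is $\varphi_X(t)=\|\chi_E\|_X$, where $|E|=t$. It follows from (P2) and (P3) that \emph{Fatou's lemma} holds: if $f_j\to f$ a.e., then $\|f\|_X\leq\liminf_j\|f_j\|_X$. The \emph{associate norm}
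\[
\vr'(f)=\sup\left\{\int_Rfg\colon g\in\Mpl(R),\ \vr(g)\leq1\right\}
\]
is again a rearrangement-invariant norm (\cite[Chapter~1, Theorem~2.2, and Chapter~2, Proposition~4.2]{BS}). The space $X'=X(\vr')$ satisfies the \emph{H\"older inequality} $\int|fg|\leq\|f\|_X\|g\|_{X'}$. Every rearrangement-invariant space $X$ over $\rn$ has a \emph{representation space} $X(0,\infty)$, which is a rearrangement-invariant space over $(0,\infty)$ such that $\|f\|_X=\|f^*\|_{X(0,\infty)}$ (\cite[Chapter~2, Theorem~4.10]{BS}).

We denote by $\nabla^mu$ the vector of the weak derivatives of $u$ of order $m$, by $|\nabla^mu|$ its $\ell^1$-norm, and we write $\|\nabla^mu\|_X$ for $\||\nabla^mu|\|_X$. The space $V^mX(\rn)$ consists of all $u\in W^{m,1}_{\mathrm{loc}}(\rn)$ with $|\nabla^mu|\in X$. No decay of $u$ or of its lower-order derivatives is assumed.

Let $B\subseteq\rn$ be an open ball. We use two standard facts about $W^{1,1}(B)$ (\cite[Lemmas~7.6 and~7.7, Theorem~7.25]{GT}). First, $C^1(\overline B)$ is dense in it. Second, if $v\in W^{1,1}(B)$ and $0\leq a<b$, then the truncation
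\begin{equation}\label{prel:trunc}
\phi=\operatorname{sgn}(v)\min\{(|v|-a)_+,\,b-a\}
\end{equation}
belongs to $W^{1,1}(B)$ and $\nabla\phi=\chi_{\{a<|v|<b\}}\nabla v$ a.e. A number $\lambda$ is a \emph{median} of $v$ on $B$ if each of the subsets $\{v\geq\lambda\}$ and $\{v\leq\lambda\}$ of $B$ has measure at least $|B|/2$. Every integrable function has a median. Finally, $\omega_n$ is the volume of the unit ball, and
\[
c_n=2^{n+1}\omega_n^{-1/n}.
\]

\section{Poincar\'e-Sobolev inequalities with rearrangement-invariant norms}\label{sec:main}
For a rearrangement-invariant space $X$ over $\rn$ and $m\in\N$, $m<n$, set
\[
\sigma_m(g)=\|t^{\frac mn}g^{**}(t)\|_{X'(0,\infty)},\quad g\in\Mpl(\rn).
\]
Our goal is \cite[Theorem~3.1]{M20}, which we state with an explicit constant.

\begin{theorem}\label{thm:main}
Let $m\in\N$, $m<n$, and let $X$ be a rearrangement-invariant space over $\rn$ such that
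\begin{equation}\label{main:cond}
t^{\frac mn-1}\chi_{(1,\infty)}(t)\in X'(0,\infty).
\end{equation}
Then $\sigma_m$ is a rearrangement-invariant norm, so that $\sigma_m'$ defines a rearrangement-invariant space $X^m$ over $\rn$. For every $u\in V^mX(\rn)$ there is a polynomial $P$ of degree at most $m-1$ such that
\begin{equation}\label{main:ineq}
\|u-P\|_{X^m}\leq C\|\nabla^mu\|_X,\qquad C=3(2n^2c_n)^m.
\end{equation}
Any two polynomials $P$ for which $u-P\in X^m$ differ by a constant, and they coincide if $\lim_{t\to\infty}\varphi_{X^m}(t)=\infty$.
\end{theorem}

\begin{remark}
By \cite[Theorem~3.1]{M19}, $X^m$ is the smallest rearrangement-invariant target for the Sobolev inequality of order $m$ for functions decaying at infinity, and no such target exists if \eqref{main:cond} fails. We do not use these facts. In our proof, \eqref{main:cond} serves only to verify (P4) for $\sigma_m$.
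\end{remark}

The proof is prepared in three steps, all of which take place on a ball. The first is a form of De Giorgi's lemma (\cite{DG}, \cite[Chapter~2]{LU}). We include its classical proof (cf.~\cite[Lemmas~7.12 and~7.16]{GT}).

\begin{proposition}\label{prop:DG}
Let $B\subseteq\rn$ be a ball and let $v\in W^{1,1}(B)$ have median $0$. If $0\leq a<b$, then
\[
(b-a)\,|\{|v|\geq b\}|^{1-\frac1n}\leq c_n\int_{\{a<|v|<b\}}|\nabla v|.
\]
\end{proposition}

\begin{proof}
Let $r$ be the radius of $B$ and put $E=\{|v|\geq b\}$. For $\phi\in C^1(\overline B)$ and $x\in B$, we bound $|\phi(x)-\phi(y)|$ by the integral of $\chi_B|\nabla\phi|$ over the ray from $x$ through $y$. Integrating over $y\in B$ in polar coordinates centered at $x$, we get
\[
\int_B|\phi(x)-\phi(y)|\,\d y\leq\frac{(2r)^n}{n}\int_B\frac{|\nabla\phi(z)|}{|x-z|^{n-1}}\,\d z.
\]
The integral $\int_E|x-z|^{1-n}\,\d x$ does not decrease if $E$ is replaced by the ball of measure $|E|$ centered at $z$, so it is at most $n\omega_n^{1-1/n}|E|^{1/n}$. Therefore
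\[
\int_E\int_B|\phi(x)-\phi(y)|\,\d y\,\d x\leq\frac{c_n}{2}|B||E|^{\frac1n}\int_B|\nabla\phi|.
\]
By density, this holds for every $\phi\in W^{1,1}(B)$, and we apply it to the truncation \eqref{prel:trunc}. If $x\in E$, then $|\phi(x)-\phi(y)|\geq b-a$ whenever $v(x)v(y)\leq0$. Since $0$ is a median of $v$, these points $y$ fill at least half of $B$. Hence the left-hand side is at least $\frac12(b-a)|B||E|$, and the claim follows.
\end{proof}

The second step exchanges a test function for $v$ for a test function for $\nabla v$. The choice of truncation levels follows \cite{T,MMP}.

\begin{proposition}\label{prop:exchange}
Let $B\subseteq\rn$ be a ball and let $v\in W^{1,1}(B)$ have median $0$. Suppose that $f\in\Mpl(B)$ and that $w\colon(0,\infty)\to[0,\infty)$ is a nonincreasing function such that $t^{\frac1n}f^{**}(t)\leq w(t)$ for all $t>0$. Then there is $\tilde f\in\Mpl(B)$ such that
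\[
\tilde f^*\leq w\qquad\text{and}\qquad\int_B|v|f\leq2c_n\int_B|\nabla v|\tilde f.
\]
\end{proposition}

\begin{proof}
For $j\geq0$, put $t_j=2^{-j}|B|$ and $a_j=v^*(t_j)$, so that $0=a_0\leq a_1\leq\dots<\infty$. The layers $L_j=\{a_j<|v|<a_{j+1}\}$ are pairwise disjoint, and we define
\[
\tilde f=\sum_{j\geq0}w(t_j)\chi_{L_j}.
\]
Let $t>0$. If $\tilde f(x)>w(t)$, then $x\in L_j$ for some $j$ with $t_j<t$, and so $|v(x)|>a_j\geq v^*(t)$. By \eqref{prel:levels}, the set of such $x$ has measure at most $t$. Thus $\tilde f^*(t)\leq w(t)$.

By \eqref{prel:levels} again, $|\{|v|>a_j\}|\leq t_j\leq2|\{|v|\geq a_{j+1}\}|$. In particular, almost every point at which $v\neq0$ satisfies $a_j<|v|\leq a_{j+1}$ for some $j$. Hence
\[
|v|\leq\sum_{j\geq0}(a_{j+1}-a_j)\chi_{\{|v|>a_j\}}\quad\text{a.e.\ in $B$}.
\]
Using \eqref{prel:HL}, the assumption on $f$, and Proposition~\ref{prop:DG} for each $j$ with $a_j<a_{j+1}$, we obtain
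\begin{align*}
\int_B|v|f&\leq\sum_{j\geq0}(a_{j+1}-a_j)\,t_jf^{**}(t_j)
\leq\sum_{j\geq0}(a_{j+1}-a_j)\,t_j^{1-\frac1n}w(t_j)\\
&\leq2c_n\sum_{j\geq0}w(t_j)\int_{L_j}|\nabla v|=2c_n\int_B|\nabla v|\tilde f.\qedhere
\end{align*}
\end{proof}

In the third step we repeat the exchange $m$ times. The outcome is the inequality of order $m$ on a ball, with a constant that does not depend on the ball.

\begin{theorem}\label{thm:ball}
Let $m\in\N$, $m<n$, let $B\subseteq\rn$ be a ball and let $u\in W^{m,1}(B)$. There is a polynomial $P_B$ of degree at most $m-1$ such that
\[
\int_B|u-P_B|\,g\leq3(2n^2c_n)^m\|\chi_B\nabla^mu\|_X
\]
for every rearrangement-invariant space $X$ over $\rn$ and every $g\in\Mpl(\rn)$ with $\sigma_m(g)\leq1$.
\end{theorem}

\begin{proof}
We choose $P_B$ so that $\partial^\alpha(u-P_B)$ has median $0$ on $B$ whenever $|\alpha|\leq m-1$. To do so, we fix its coefficients in order of decreasing degree. The coefficient of $x^\alpha$ shifts $\partial^\alpha(u-P_B)$ by an arbitrary constant and does not affect any other derivative of order at least $|\alpha|$.

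Let $h(t)=t^{\frac mn}g^{**}(t)$. Then $\|h^*\|_{X'(0,\infty)}=\sigma_m(g)\leq1$, and in particular $h^*$ is finite. Since $tg^{**}(t)$ is nondecreasing,
\begin{equation}\label{ball:dilation}
h(st)\geq s^{\frac mn-1}h(t)\quad\text{for $s\geq1$ and $t>0$}.
\end{equation}
This has two consequences:
\begin{equation}\label{ball:h}
h\leq3h^*,\qquad\text{and}\qquad t^{1-\frac mn}h^*(t)\ \text{is nondecreasing}.
\end{equation}
Indeed, \eqref{ball:dilation} gives $h\geq h(t)/3$ on the interval $[t,3t]$, whose length exceeds $t$, and so $h^*(t)\geq h(t)/3$. Rearranging both sides of \eqref{ball:dilation} as functions of $t$ gives $h^*(st)\geq s^{\frac mn-1}h^*(t)$, which is the second assertion.

For $k=0,\dots,m$ and measurable $v$ on $B$, we set
\[
\F_k=\left\{f\in\Mpl(B)\colon t^{\frac kn}f^{**}(t)\leq h^*(t)\text{ for all $t>0$}\right\},\qquad N_k(v)=\sup_{f\in\F_k}\int_B|v|f.
\]
By \eqref{ball:h}, $\frac13g\chi_B\in\F_m$. At the other end, every $f\in\F_0$ satisfies $f^*\leq h^*$, whence $\|f\|_{X'}\leq1$. Thus, by the H\"older inequality,
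\begin{equation}\label{ball:ends}
\int_B|v|g\leq3N_m(v)\qquad\text{and}\qquad N_0(v)\leq\|\chi_Bv\|_X.
\end{equation}

We claim that, if $1\leq k\leq m$ and $v\in W^{1,1}(B)$ has median $0$, then
\begin{equation}\label{ball:step}
N_k(v)\leq2nc_n\sum_{i=1}^nN_{k-1}(\partial_iv).
\end{equation}
Let $f\in\F_k$. Proposition~\ref{prop:exchange} applies with the nonincreasing function $w(t)=t^{-\frac{k-1}{n}}h^*(t)$ and yields a function $\tilde f$ with $\tilde f^*\leq w$. By \eqref{ball:h} and since $k\leq m$, the function $t^{1-\frac1n}w(t)=t^{1-\frac kn}h^*(t)$ is nondecreasing. Hence
\[
\tilde f^{**}(t)\leq\frac1t\int_0^tw(s)\,\d s\leq t^{-\frac1n}w(t)\int_0^ts^{\frac1n-1}\,\d s=nw(t),
\]
that is, $\frac1n\tilde f\in\F_{k-1}$. Consequently,
\[
\int_B|v|f\leq2c_n\sum_{i=1}^n\int_B|\partial_iv|\tilde f\leq2nc_n\sum_{i=1}^nN_{k-1}(\partial_iv),
\]
which proves \eqref{ball:step}.

We now apply \eqref{ball:step} with $k=m,\dots,1$ to the derivatives of $u-P_B$ of order $m-k$. Together with \eqref{ball:ends}, this gives
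\[
\int_B|u-P_B|\,g\leq3(2nc_n)^m\sum_{i_1,\dots,i_m=1}^nN_0(\partial_{i_1}\cdots\partial_{i_m}u)\leq3(2n^2c_n)^m\|\chi_B\nabla^mu\|_X.\qedhere
\]
\end{proof}

It remains to check that $X^m$ is well defined, to settle uniqueness, and to let the ball grow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functional $\sigma_m$ inherits homogeneity, subadditivity, (P2), (P3) and (P6) from the map $f\mapsto f^{**}$ and the norm of $X'(0,\infty)$. Let $0<|E|<\infty$. Property (P4) follows from \eqref{main:cond}, because
\[
t^{\frac mn}\chi_E^{**}(t)\leq\chi_{(0,1]}(t)+|E|\,t^{\frac mn-1}\chi_{(1,\infty)}(t).
\]
By \eqref{prel:HL} and the monotonicity of $f^{**}$,
\[
\|t^{\frac mn}\chi_{(0,|E|)}(t)\|_{X'(0,\infty)}\int_Ef\leq|E|\,\sigma_m(f).
\]
This gives (P5) and shows that $\sigma_m(f)=0$ only if $f=0$ a.e. Hence $\sigma_m$, and with it $\sigma_m'$, is a rearrangement-invariant norm.

Next, let $Q\in X^m$ be a polynomial, for instance the difference of two polynomials as in the statement. If $|Q|\geq\lambda$ on a set of infinite measure, then
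\begin{equation}\label{main:unique}
\lambda\varphi_{X^m}(t)\leq\|Q\|_{X^m}<\infty\quad\text{for all $t>0$}.
\end{equation}
A nonconstant polynomial tends to infinity in modulus within a narrow open cone around any direction in which its leading homogeneous part does not vanish. It would thus satisfy \eqref{main:unique} for every $\lambda$, which is impossible. So $Q$ is constant, and \eqref{main:unique} with $\lambda=|Q|$ shows that $Q=0$ if $\varphi_{X^m}(t)\to\infty$.

Finally, let $u\in V^mX(\rn)$, let $B_j$ be the ball of radius $j\in\N$ about the origin, and let $P_j=P_{B_j}$. Taking the supremum over $g$ in Theorem~\ref{thm:ball}, we have
\begin{equation}\label{main:balls}
\|(u-P_j)\chi_{B_j}\|_{X^m}\leq C\|\nabla^mu\|_X\quad\text{for all $j\in\N$}.
\end{equation}
By (P5) for $X^m$, the sequence $\{u-P_j\}$ is bounded in $L^1(B_1)$, and hence so is $\{P_j\}$. The polynomials of degree at most $m-1$ form a finite-dimensional space, on which $\|\cdot\|_{L^1(B_1)}$ is a norm. Therefore a subsequence of $\{P_j\}$ converges, coefficient by coefficient, to such a polynomial $P$. Along this subsequence $(u-P_j)\chi_{B_j}\to u-P$ a.e., and \eqref{main:ineq} follows from \eqref{main:balls} by Fatou's lemma.
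\end{proof}

\begin{remark}
The polynomials $P_j$ do not depend on $X$. Once a convergent subsequence has been selected, its limit $P$ therefore satisfies \eqref{main:ineq} simultaneously for all $X$ that fulfil \eqref{main:cond} and contain $|\nabla^mu|$.
\end{remark}

\section{Examples}\label{sec:examples}
We close by recovering the results mentioned at the beginning of the paper. Recall that the Lorentz space $L^{p,q}$ is defined by the functional $\|f\|_{L^{p,q}}=\|t^{\frac1p-\frac1q}f^*(t)\|_{L^q(0,\infty)}$. If $1<p<\infty$ and $1\leq q\leq\infty$, then replacing $f^*$ by $f^{**}$ gives an equivalent norm, and the associate space is $L^{p',q'}$ up to equivalent norms (\cite[Chapter~4, Lemma~4.5 and Theorem~4.7]{BS}).

\begin{theorem}
Let $m\in\N$, $m<n$.
\begin{enumerate}[\upshape(i)]
\item If $1\leq p<\frac nm$ and $q=\frac{np}{n-mp}$, then for every $u\in V^mL^p(\rn)$ there is exactly one polynomial $P$ of degree at most $m-1$ such that $\|u-P\|_{L^{q,p}}\leq C(m,n,p)\|\nabla^mu\|_{L^p}$.
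\item For every $u\in V^mL^{\frac nm,1}(\rn)$ there is a polynomial $P$ of degree at most $m-1$ such that $\|u-P\|_{L^\infty}\leq C(m,n)\|\nabla^mu\|_{L^{\frac nm,1}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $X=L^p$, condition \eqref{main:cond} holds because $p<\frac nm$. Since $\frac mn=\frac1{q'}-\frac1{p'}$, the norm $\sigma_m$ is equivalent to that of $L^{q',p'}$. Hence $X^m=L^{q,p}$, and its fundamental function is unbounded.

For $X=L^{\frac nm,1}$, the function $t^{\frac mn-1}$ has norm at most $1$ in $X'(0,\infty)$ by the Hardy-Littlewood inequality $\int fg\leq\int f^*g^*$. This gives \eqref{main:cond}. As $tg^{**}(t)\leq\|g\|_{L^1}$, it also gives $\sigma_m(g)\leq\|g\|_{L^1}$, whence $\|\cdot\|_{L^\infty}\leq\|\cdot\|_{X^m}$.

In both cases the claim now follows from Theorem~\ref{thm:main}.
\end{proof}

Further consequences of Theorem~\ref{thm:main}, for Orlicz and Lorentz-Zygmund spaces, can be found in \cite[Sections~4 and~5]{M20}.

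\end{document}
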